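# Strong Pseudorandom Unitaries in Logarithmic Depth Without Ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong pseudorandom unitary (strong PRU) is an efficiently samplable $n$-qubit circuit $U$ that no efficient algorithm with access to $U$, $U^\dagger$, $U^*$ and $U^T$ can tell from a Haar-random unitary. Its depth must be $\Omega(\log n)$. The strong fast scrambling conjecture of Schuster, Ma, Lombardi, Brandão and Huang asserts that this depth can be reached without ancillas. The best previous constructions assume the subexponential hardness of learning with errors (LWE) and have either depth $O(\log n)$ and $\widetilde O(n)$ ancillas or depth $\mathrm{poly}(\log n)$ and no ancillas. Also assuming the subexponential hardness of LWE, we prove the conjecture for PRUs: there are strong PRUs of depth $O(\log n)$ that act on exactly $n$ qubits.

An ordinary PRU has to withstand only queries to $U$. For ordinary PRUs without ancillas we lower the depth from $\mathrm{poly}(\log n)$ to $O((\log n)^\epsilon)$, for every fixed $\epsilon>0$, and to $\mathrm{poly}(\log\log n)$ if LWE is replaced by ring-LWE.

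**Keywords.** Quantum circuits, pseudorandom unitaries, fast scrambling, space efficiency, catalytic computation, learning with errors.

## 1 Introduction

Random unitaries serve as models of chaotic quantum dynamics and as building blocks in quantum cryptography. A Haar-random unitary takes exponential time to carry out, so one asks how soon a system can merely appear Haar-random. Sekino and Susskind [25] proposed that the fastest systems of $n$ qubits scramble information in $\Theta(\log n)$ time. A closed physical system has no supply of initialized scratch qubits, so a circuit offered as evidence for this proposal should not use any either.

Pseudorandom unitaries were introduced by Ji, Liu and Song [17], and the first proof of their adaptive security is due to Ma and Huang [19]. We use the strong variant of Schuster et al. [24].

**Definition 1.** A *$t$-query experiment* is a quantum algorithm with private memory that makes $t$ queries, each to a prescribed one of $U$, $U^\dagger$, $U^*$ and $U^T$, and outputs a bit. Its *advantage* against a random unitary $U$ is the amount by which its acceptance probability changes when $U$ is replaced by a Haar-random unitary. A family of random $n$-qubit circuits, samplable in polynomial time, is a *strong PRU* if all experiments of polynomial size have negligible advantage. It is an *(ordinary) PRU* if this holds for experiments that query only $U$.

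Our circuits consist of one- and two-qubit gates on arbitrary pairs of qubits and make no measurements. A circuit for an $n$-qubit unitary is *ancilla-free* if it has exactly $n$ qubits. We need NOT, CNOT, Hadamard and Toffoli gates, the last of which decompose into $O(1)$ two-qubit gates. We also need the gates $\mathrm{diag}(1,e^{2\pi ij/2^b})$ with $b=(\log n)^{O(1)}$, so the depth bounds are not claimed for a fixed finite gate set.

We use the following form of the subexponential hardness of LWE [22].

**Assumption (LWE).** There is a constant $\delta>0$ such that the following holds for all large powers of two $\lambda$, with $q=2^{\lfloor\lambda^\delta\rfloor}$ and an efficiently samplable distribution $\chi$ on the integers in $[-\lambda,\lambda]$. For $s\leftarrow\chi^\lambda$, no quantum circuit of size $2^{\lambda^\delta}$ distinguishes independent samples $(a,\langle a,s\rangle+e\bmod q)$ from uniform samples with advantage above $2^{-\lambda^\delta}$. Here $a\in\mathbb Z_q^\lambda$ is uniform and $e\leftarrow\chi$.

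The usual $\chi$ is a truncated discrete Gaussian, and drawing the secret from $\chi$ is a standard normal form [2]. *Ring-LWE* [18] is the same assumption for samples $(a,as+e)$ over $\mathbb Z_q[Y]/(Y^\lambda+1)$, with the coefficients of $s$ and $e$ drawn from $\chi$.

The *strong fast scrambling conjecture* [24, Conjecture 3] states that strong unitary designs and strong PRUs can be formed in depth $\Theta(\log n)$ without ancillas. Parella-Dilmé et al. [21] proved the part about designs, for every fixed number of queries and fixed error. A PRU must tolerate any polynomial number of queries with negligible error. For strong PRUs, the best previous bounds are depth $O(\log n)$ with $\widetilde O(n)$ ancillas and depth $\mathrm{poly}(\log n)$ with none [24, Theorem 2]. On grids, where the optimal depth is polynomial, ancilla-free strong PRUs of optimal depth are known [11].

In Section 5 we prove the remaining part of the conjecture: under LWE there are ancilla-free strong PRUs of depth $O(\log n)$ (Theorem 15). The depth is optimal by an argument of [24]. If $U$ has depth $D$, measuring $U^\dagger X_1U|0^n\rangle$ yields at most $2^D$ ones, as opposed to about $n/2$ for a Haar-random $U$. Part of the same circuit is an ordinary PRU of depth $O((\log n)^\epsilon)$, or $\mathrm{poly}(\log\log n)$ under ring-LWE (Theorem 16). The previous depth for ordinary PRUs was $\mathrm{poly}(\log\log n)$ with ancillas [23, 24] and $\mathrm{poly}(\log n)$ without [24].

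The main obstacle is a shortage of gates. An ancilla-free circuit of depth $O(\log n)$ spends $O(\log n)$ gates per qubit, whereas the security parameter $\lambda$ must grow faster than $\log n$. Even $\lambda$ gates per qubit are therefore too many. We first reduce the task to applying pseudorandom *phases* to blocks of qubits. We compress each block with a hash function that costs far fewer than $\lambda$ operations per bit, and evaluate an expensive function only on the short hash value. There is no initialized memory for intermediate results, so the computation runs on qubits borrowed from idle blocks.

We take from [24] the LRFC theorem, the gluing theorem and the plan of letting blocks borrow qubits from each other. Section 2 adapts ideas from catalytic computation [5, 6] to circuits of small depth. Section 3 builds a 2-design from alternating diagonal unitaries [20] and from local random functions of a good code, in the manner of [16]. Du, Cheng and Ma [9] also use such codes to obtain low-depth random unitaries without ancillas, and we include that section only because we need a particular form of the result. Section 4 combines a somewhere statistically binding hash function [15], fast multiplication and the function of Banerjee, Peikert and Rosen [3]. Hashing to lower the cost of a pseudorandom function is a classical device (see [16]), but here it must survive queries in superposition.

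Logarithms are to base 2, and $n$ is assumed to be large. The terms "efficient", "negligible" and "indistinguishable" always refer to $n$, even for objects that involve far fewer than $n$ qubits.

## 2 Computing on Borrowed Qubits

A *dirty circuit* for $F:\{0,1\}^m\to\{0,1\}^k$ consists of NOT, CNOT and Toffoli gates and maps $(x,z,d)$ to $(x,z\oplus F(x),d)$ for all $x$, $z$ and $d$. Its *width* is the number of wires other than those of $x$, and an execution of it is a *call*. Nothing is assumed about $z$ and $d$, so these wires can be borrowed from other data.

We use the fact that XORing one wire onto $M$ others, or the parity of $M$ wires onto another, takes depth $O(\log M)$ without further wires [10].

### 2.1 Linear Maps

A *word* is a group of $w$ wires, read as an element of $\mathbb Z_{2^w}$. A *linear circuit* is an acyclic graph with in- and outdegrees at most 2 in which every node other than a source computes an integer linear combination of its predecessors. Some nodes are marked as outputs. Its size is the number of nodes.

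**Lemma 2.** *Let $F$ have a dirty circuit of depth $T$ and width $W$. Let $L$ be a linear circuit of size $s$ and depth $\Delta\ge1$ whose sources are the output bits of $F$. For every $w\ge1$, the outputs of $L(F(x))$ can be added modulo $2^w$ to designated words, with all other wires restored, in depth $4T+O(\Delta w^4)$ and width $W+O(sw)$.*

*Proof.* Give every node $v$ a word $R_v$ and every output $o$ a further word $Q_o$. Adding a power of two to a word under the control of one bit takes at most $w$ multiply controlled NOT gates. Each of these takes $O(w)$ Toffoli gates and one spare wire with arbitrary contents [4]. Hence a constant multiple of one word can be added to another with $O(w^4)$ gates.

Let $y=F(x)$, and let $z_i$ be the wire onto which a call XORs $y_i$. The following steps, a device from [12], are executed for all sources $i$ in parallel.

1. If $z_i=1$, complement the bits of $R_i$. Then subtract $z_i$ from $R_i$.
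2. Make a call, add $z_i$ to $R_i$, and make another call.
3. If $z_i=1$, complement the bits of $R_i$.

If $z_i$ is initially 0, this adds $y_i$ to $R_i$. Otherwise an initial value $R$ becomes $-2-R$, then $-1-R-y_i$, and finally $R+y_i$. Call this procedure *load*.

Let $P$ visit the non-source nodes level by level and add to each word the prescribed combination of the words of its predecessors. The degrees are bounded, so $P$ has depth $O(\Delta w^4)$. Moreover, $P$ is an invertible linear map of the words. Loading $y$ before $P$ therefore increases the final value of $R_v$ by the value of node $v$ on input $y$. The required circuit is
$$P;\quad Q_o\mathrel{-}=R_o;\quad P^{-1};\quad \textit{load};\quad P;\quad Q_o\mathrel{+}=R_o;\quad P^{-1};\quad \textit{load}^{-1}.\qquad\square$$

### 2.2 Reading a Word

In Lemma 2, an output $v_o\in\mathbb Z_{2^w}$ appears only as the difference between the values of $Q_o$ at two times. We give two ways of extracting information about it. The first makes few calls, and the second uses few wires.

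**Lemma 3.** *In the setting of Lemma 2, the following holds.*

*(a) For arbitrary predicates $\varphi_o:\mathbb Z_{2^w}\to\{0,1\}$, the function $x\mapsto(\varphi_o(v_o))_o$ has a dirty circuit of depth $16T+O(\Delta w^4)$ and width $W+O(s2^w)$.*

*(b) The function that maps $x$ to the binary representations of all $v_o$ has a dirty circuit of depth $O(w^{c_0}(T+\Delta))$ and width $W+O(sw)$, where $c_0$ is an absolute constant.*

*Proof.* Write *add* for the circuit of Lemma 2. All outputs are treated in parallel and share the executions of *add*, so we drop the subscript $o$.

(a) Take wires $E_\gamma$ indexed by $\gamma\in\mathbb Z_{2^w}$. Rotate their contents by $-Q$ positions, execute *add*, and rotate by $Q$ positions. The net rotation is by $v$. Now XOR $\bigoplus_\gamma\varphi(\gamma)E_\gamma$ onto the target wire, and undo the rotations and *add*. Flip $E_0$, repeat all of this, and flip $E_0$ back. The two parities differ by $\varphi(v)$, so the target changes by $\varphi(v)$. We have used *add* or its inverse four times.

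It remains to implement a rotation by $\pm Q$. It consists of $w$ fixed rotations, each controlled by a bit of $Q$. A fixed rotation is a product of two reflections, and a reflection is a set of disjoint swaps. To control these swaps by a single bit, give each swap a wire of its own. Perform each swap under the control of its wire, XOR the control bit onto all these wires, and repeat both steps. This takes depth $O(w)$, so a rotation takes depth $O(w^2)$.

(b) Let $\alpha$ and $\beta$ be the values of $Q$ before and after *add*. Each bit of $v=\beta-\alpha$ is given by a formula $\psi$ over $\mathbb F_2$ of depth $O(\log w)$ in the bits of $\alpha$ and $\beta$.

Ben-Or and Cleve [5] turn a formula of depth $D$ into at most $4^D$ instructions $t_i\leftarrow t_i\oplus t_ju$ on three wires, where $u$ is a variable or a constant. For arbitrary initial contents, the net effect is $t_1\leftarrow t_1\oplus t_2\psi$. Running this program twice and flipping $t_2$ after each run XORs $\psi$ onto $t_1$.

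An instruction that reads a bit of $\alpha$ is a Toffoli gate. One that reads a bit of $\beta$ is a Toffoli gate placed between *add* and its inverse. Treating the $w$ bits in turn takes polynomially many instructions in $w$. $\square$

A *threshold gate* compares a $\pm1$-weighted sum of bits with an integer.

**Corollary 4.** *Let $F$ have a dirty circuit of depth $T$ and width $W$, and let $\Gamma$ be a threshold circuit of constant depth with $S\ge2$ wires. Then $\Gamma\circ F$ has a dirty circuit of depth $O(T+(\log S)^5)$ and width $W+O(S^2)$.*

*Proof.* Insert copying gates so that each layer reads only the previous one. The sums of a layer are computed by a linear circuit of size $O(S)$ and depth $O(\log S)$. They are determined by their residues modulo some $2^w=O(S)$. Apply Lemma 3(a) once per layer. $\square$

The depth of $\Gamma$ affects only the constant factors in Corollary 4, not the exponents. This will be essential.

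### 2.3 Phases

**Lemma 5.** *Let $F:\{0,1\}^m\to\{0,1\}^k$ have a dirty circuit of depth $T$ and width $W$. For all $b\ge2$ and integers $c_1,\dots,c_k$, the unitary*
$$|x\rangle\mapsto\exp\Bigl(2\pi i\sum_jc_jF_j(x)/2^b\Bigr)|x\rangle,$$
*tensored with the identity on $W+O(kb)$ borrowed qubits, can be implemented exactly in depth $O(T+\log b)$.*

*Proof.* Use *load* with words $R_1,\dots,R_k$ of $b$ bits. A controlled complement takes depth $O(\log b)$. Vandaele [27] shows that a $b$-bit word can be incremented by NOT, CNOT and Toffoli gates in depth $O(\log b)$ with one borrowed wire. For a controlled increment, append the control as a least significant bit, increment, and flip the control. Thus *load* has depth $O(T+\log b)$.

The phase $\Theta=\exp(2\pi i\sum_jc_jR_j/2^b)$ is a product of one-qubit gates. Execute $\Theta^{-1}$, *load*, $\Theta$ and $\textit{load}^{-1}$. Every basis state is restored and acquires the stated phase. $\square$

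Since this is an identity of unitaries, the borrowed qubits may be entangled with anything.

## 3 A Shallow 2-Design

The *moment operator* of a random unitary $U$ of dimension $d$ is
$$M(U):A\mapsto\mathbb E\,[(U\otimes U)A(U\otimes U)^\dagger].$$
Its norm is taken with respect to the Hilbert–Schmidt inner product. For Haar-random $U$, it is the orthogonal projection $\Pi$ onto the span of the identity and the swap. We call $U$ a *2-design* if $M(U)=\Pi$ exactly.

For independent $U$ and $V$ we have $M(UV)=M(U)M(V)$, and always $\Pi M(U)=M(U)\Pi=\Pi$. Hence multiplying a 2-design by an independent unitary yields a 2-design. Also, the moment operator of a product of $r$ independent copies of $U$ is within $\|M(U)-\Pi\|^r$ of $\Pi$.

This section proves the following unconditional statement.

**Theorem 6.** *There is an efficiently samplable ancilla-free $n$-qubit circuit of depth $O(\log n)$ whose distribution is within total variation distance $2^{-n}$ of a 2-design.*

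### 3.1 Two Facts About Moments

The first fact is a unitary version of an argument known for finite groups [1].

**Lemma 7.** *If $\|M(U)-\Pi\|\le d^{-9}$, then the distribution $\mu$ of $U$ is within total variation distance $1/d$ of a 2-design.*

*Proof.* Let $\rho$ range over the inequivalent nontrivial irreducible representations contained in $U^{\otimes2}\otimes(U^*)^{\otimes2}$. Their dimensions $d_\rho$ sum to at most $d^4$. The means $\hat\mu(\rho)=\mathbb E_\mu\rho(U)$ have norm at most $d^{-9}$. Put
$$g(V)=\sum_\rho d_\rho\,\mathrm{tr}\bigl(\hat\mu(\rho)\rho(V)^\dagger\bigr).$$
The set of these representations is closed under conjugation, so $g$ is real. Also $|g|\le d^{-9}\sum_\rho d_\rho^2\le1/d$.

Let $\mu_H$ be the Haar measure. Schur orthogonality gives $\int g\,d\mu_H=0$ and $\int g\rho\,d\mu_H=\hat\mu(\rho)$. Therefore
$$\frac{\mu+(1/d-g)\,\mu_H}{1+1/d}$$
is a probability measure under which every $\rho$ has mean zero. It is a 2-design within distance $1/d$ of $\mu$. $\square$

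From now on, $Z$ denotes a diagonal unitary with independent phases that are uniform on the unit circle. *Different occurrences of $Z$ are independent.* We write $H$ for the Hadamard transform on all qubits under consideration. Estimates of the following kind are due to Nakata et al. [20].

**Lemma 8.** $\|M(HZHZ)-\Pi\|\le d^{-1/2}$.

*Proof.* $M(Z)$ is the orthogonal projection onto the space with orthonormal basis $e_{xy}=|xy\rangle\langle xy|$, for all $x,y$, and $f_{xy}=|xy\rangle\langle yx|$, for $x\ne y$. Likewise, $M(HZH)$ projects onto the span of the corresponding operators $e'_{uv}$ and $f'_{uv}$ in the Hadamard basis. The nonzero singular values of the product are those of the matrix of inner products
$$\langle e_{xy},e'_{uv}\rangle=\langle f_{xy},f'_{uv}\rangle=d^{-2},\qquad
\langle e_{xy},f'_{uv}\rangle=\langle f_{xy},e'_{uv}\rangle=d^{-2}(-1)^{(x\oplus y)\cdot(u\oplus v)}.$$

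The two diagonal blocks have rank 1. Each off-diagonal block is a submatrix of $d^{-2}J\otimes\sqrt d\,H$, where $J$ is the $d\times d$ all-ones matrix, and so has norm at most $d^{-1/2}$. Hence the third largest singular value is at most $d^{-1/2}$. Finally, $M(HZHZ)$ is the orthogonal direct sum of $\Pi$ and $M(HZHZ)-\Pi$, and $\Pi$ accounts for two singular values equal to 1. $\square$

### 3.2 The Circuit

*Proof of Theorem 6.* We construct a shallow substitute $\widetilde Z$ for $Z$. Split the qubits into $\kappa$ groups of size at most $\lceil n/\kappa\rceil$, where the constant $\kappa$ is chosen below, and let $u=2\lceil n/\kappa\rceil$.

Spielman [26] gives efficiently constructible binary linear codes $E$ with $u$ message bits, relative distance at least a constant $\beta>0$, and XOR encoding circuits of size $O(u)$ and depth $O(\log u)$. The fan-out can be bounded at a constant-factor cost [14].

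For every pair of groups, let $x$ be their contents, padded with zeros to length $u$, and draw $u$ independent *tests*. A test consists of two positions $j,k$ of the code, two bits $a,a'$ and an element $r\in\mathbb Z_4$, all uniform and independent. It applies the phase $i^r$ if $E(x)_j=a$ and $E(x)_k=a'$. Let $\widetilde Z$ be the product of all these phases.

The operator $M(\widetilde Z)$ is diagonal in the basis $|x_1x_2\rangle\langle y_1y_2|$. Its entry is 1 if the multisets $\{x_1,x_2\}$ and $\{y_1,y_2\}$ agree. Otherwise some string on one side differs from both strings on the other, say $x_1\notin\{y_1,y_2\}$, and this is already true on some pair of groups.

With probability at least $\beta^2/4$, a test for that pair is passed by $x_1$ and by neither $y_1$ nor $y_2$. It then contributes $i^r$ or $i^{2r}$, whose mean over $r$ is 0. In all cases the mean over $r$ is 0 or 1. Consequently,
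$$\|M(\widetilde Z)-M(Z)\|\le(1-\beta^2/4)^u=2^{-\Omega(n)}.$$
By Lemma 8, $\|M(H\widetilde ZH\widetilde Z)-\Pi\|=2^{-\Omega(n)}$ for independent copies of $\widetilde Z$. A constant number of repetitions brings this below $2^{-9n}$, and Lemma 7 applies.

To implement the tests for one pair of groups, start with the dirty circuit of depth 1 for the identity function. Lemma 3(a) with $w=1$ computes the $2u$ conditions on code bits. A second application with $w=2$ computes the $u$ conjunctions. Lemma 5 with $b=2$ applies the phases. The depth is $O(\log n)$, and the width is at most $c_1u$ for an absolute constant $c_1$. Choose $\kappa$ so that $(c_1+1)u\le n$. Then the wires can be borrowed from the other groups, and the $O(1)$ pairs can be handled one after another. $\square$

## 4 A Pseudorandom Diagonal Unitary

For $\Phi:\{0,1\}^m\to\mathbb Z_q$, let $Z_\Phi|x\rangle=e^{2\pi i\Phi(x)/q}|x\rangle$. We call $Z_\Phi$ a *pseudorandom diagonal* if $\Phi$ is efficiently samplable, $q=2^b$ with $(\log n)^2\le b\le(\log n)^{O(1)}$, and oracle access to $Z_\Phi^{\pm1}$ is indistinguishable from the same access for a uniformly random function.

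We treat two settings together.

* **Plain setting.** LWE holds, and $\xi=2^{\lceil(\log n)^\eta\rceil}$ for an arbitrary fixed $\eta\in(0,1)$.
* **Ring setting.** Ring-LWE holds, and $\xi=\lceil\log n\rceil^C$ for a sufficiently large integer constant $C$.

**Theorem 9.** *There is an absolute constant $c$ such that, in both settings and for all $m$ with $2\xi\le m\le4\xi$, a pseudorandom diagonal on $m$ qubits can be implemented exactly in depth $O((\log\xi)^c)$ with $O(\xi(\log\xi)^c)$ borrowed qubits.*

Constant factors may depend on $\delta$, $\eta$ and $C$, but the exponent $c$ does not.

The proof uses two results of Zhandry about algorithms that make $t$ quantum queries.

* A $2t$-wise independent function is perfectly indistinguishable from a random function [29]. Our reductions use this tacitly to simulate random functions efficiently.
* For every distribution, a function with independent values from that distribution can be replaced by one that assigns to each argument a random one of $\sigma$ samples drawn in advance. This changes the acceptance probability by $O(t^3/\sigma)$ [28].

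### 4.1 Compressing the Argument

An $\mathbb F_2$-linear hash function would be cheap, but Fourier sampling would reveal its kernel. We use an integer linear map instead. The security proof is the known argument that somewhere statistically binding hash functions are collapsing (see [30]).

**Lemma 10.** *For some $w=O(\log m)$, one can efficiently sample a linear circuit with $m$ input bits and $(\log n)^{O(1)}$ outputs that has the following properties.*

*(a) Its size is $O(m(\log m)^{c_2})$ and its depth is $O((\log m)^{c_2})$, for an absolute constant $c_2$.*

*(b) Let $h(x)$ be its output modulo $2^w$, and let $\phi$ be a uniformly random function into $\mathbb Z_{2^b}$, where $b\le(\log n)^{O(1)}$. Then $\phi\circ h$ is indistinguishable under quantum queries from a uniformly random function on $\{0,1\}^m$.*

*In the ring setting, the number of outputs does not depend on $C$.*

*Proof.* Let $\lambda$ be the least power of two with $\lambda^\delta\ge(\log n)^2$, and let $p$ be the least power of two above $4\lambda m$. Then $\lambda\le m$, and $p$ divides the modulus in the hardness assumption. The samples therefore remain pseudorandom when reduced modulo $p$.

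*The plain setting.* Let $N=\lambda^{O(1)}$ be as chosen below. Pad $x$ with fewer than $N^2\le m$ zeros and arrange it as an $r\times N$ matrix $X$, where $N$ divides $r$. The key is a uniform matrix $A\in\{0,\dots,p-1\}^{(\lambda+1)\times r}$. The hash value is the integer matrix $D\cdot AX$, for a positive integer $D=\lambda^{O(1)}$ that is independent of $A$ and $X$. Some $w=O(\log m)$ suffices to represent its entries exactly.

Coppersmith [8] shows that an $\lfloor N_0^{0.17}\rfloor\times N_0$ matrix can be multiplied by an $N_0\times N_0$ matrix by a rational bilinear algorithm with $R=O(N_0^2\log^2N_0)$ multiplications. Put $\theta=\eta\delta/4$. Fix a constant $N_0$ so large that $L_0=\lfloor N_0^{0.17}\rfloor\ge2$ and $R\le N_0^2L_0^\theta$. After clearing denominators, the algorithm has integer coefficients and computes $D_0$ times the product, for a constant $D_0\ge1$.

Apply this algorithm recursively to depth $k$, where $k$ is least with $L_0^k\ge\lambda+1$, and set $N=N_0^k$ and $D=D_0^k$. With the first factor fixed, the result is a linear circuit of depth $O(k)$. Level $j$ of the recursion has $O(R^jN_0^{2(k-j)})$ nodes. Since $R\ge N_0^2$, the size is
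$$O(kR^k)=O(N^2\lambda^\theta\log\lambda)=O(N^2(\log n)^\eta)=O(N^2\log m).$$
The product $AX$ is a sum of $r/N$ such products, and $rN\le2m$. This proves (a).

We next define, for every input bit $x_j$, a key that is *binding at $j$*. Suppose that $x_j$ lies in row $i$ of $X$. Choose the first $\lambda$ rows $B$ of $A$ uniformly, and let the last row be
$$s^TB+e^T+(p/2)\mathbf 1_i^T\pmod p,$$
where $s$ and $e$ have entries from $\chi$ and $\mathbf 1_i$ is the $i$th unit vector. By LWE, such a key is indistinguishable from a uniform one. It satisfies
$$(-s^T,1)\,AX\equiv e^TX+(p/2)X_i\pmod p,$$
where $X_i$ is row $i$ of $X$. The entries of $e^TX$ have absolute value at most $\lambda m<p/4$. Thus $h(x)$ determines $x_j$.

*The ring setting.* Split $x$ into $\lceil m/\lambda\rceil$ polynomials $X_i$ with 0/1 coefficients. The key consists of uniform $a_i,a'_i\in\mathbb Z_p[Y]/(Y^\lambda+1)$. Take $2^w=p$ and
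$$h(x)=\Bigl(\sum_ia_iX_i,\ \sum_ia'_iX_i\Bigr).$$
The bilinear algorithm of Cantor and Kaltofen [7] multiplies polynomials of degree below $\lambda$ over any ring with $O(\lambda\log\lambda\log\log\lambda)$ operations in polylogarithmic depth. This gives (a).

If $x_j$ is a coefficient of $X_{i_0}$, a key binding at $j$ has $a'_i=a_is+e_i+(p/2)[i=i_0]$. It is indistinguishable from a uniform key by ring-LWE. The second component of $h(x)$ minus $s$ times the first is $(p/2)X_{i_0}$ plus an error with coefficients bounded by $\lambda m$. Again $h(x)$ determines $x_j$.

*Proof of (b).* For $j=0,\dots,m$, consider the oracle
$$O_j(x)=\phi_j(h(x),x_1,\dots,x_j),$$
where $\phi_j$ is uniformly random. Then $O_0$ is distributed as $\phi\circ h$, and $O_m$ is uniformly random. Under a key binding at $j$, the maps $x\mapsto(h(x),x_1,\dots,x_{j-1})$ and $x\mapsto(h(x),x_1,\dots,x_j)$ have the same fibers. For such a key, $O_{j-1}$ and $O_j$ therefore have the same distribution. Both oracles can be simulated efficiently from the key. Passing from $O_0$ to $O_m$ thus takes $2m$ changes of the key distribution and costs at most $2m\cdot2^{-\lambda^\delta}$ in advantage. $\square$

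### 4.2 Phases for Short Arguments

The function below is that of [3] without its final rounding, and the hybrid argument follows [3, 28]. Rounding is unnecessary here because a phase query is insensitive to a small error in the function value.

**Lemma 11.** *For every $\ell=(\log n)^{O(1)}$ there is a pseudorandom diagonal $Z_f$ on $\ell$ qubits such that $f$ has an efficiently constructible threshold circuit of constant depth with $S$ wires. Here $S=\xi^{o(1)}$ in the plain setting and $S=(\log n)^{O(1)}$ in the ring setting.*

*Proof.* Choose a power of two $\Lambda=(\log n)^{O(1)}$ such that
$$b=\lfloor\Lambda^\delta\rfloor\ge2\ell\log\Lambda+(\log n)^2.$$
We use the hardness assumption in dimension $\Lambda$, with $q=2^b$. In the plain setting, the key is a uniform row vector $a\in\mathbb Z_q^\Lambda$ together with matrices $S_{i,0},S_{i,1}\leftarrow\chi^{\Lambda\times\Lambda}$ for $i=1,\dots,\ell$. In the ring setting, $a$ is a uniform ring element and the $S_{i,0},S_{i,1}$ are ring elements with coefficients from $\chi$. In both cases, $f(y)$ is the first coordinate of
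$$aS_{1,y_1}\cdots S_{\ell,y_\ell}\pmod q.$$

For the analysis, put $g_0=a$ and
$$g_i(y_1,\dots,y_i)=g_{i-1}(y_1,\dots,y_{i-1})\,S_{i,y_i}+e(y_1,\dots,y_i),$$
with an independent error $e(\cdot)\leftarrow\chi^\Lambda$ for every prefix. Let $g$ be the first coordinate of $g_\ell$. Multiplication by $S_{i,y_i}$ increases the maximum norm by a factor of at most $\Lambda^2$. Hence $g(y)-f(y)$ is congruent to an integer of absolute value at most $\sum_{j<\ell}\Lambda^{2j+1}\le\Lambda^{2\ell}$, and
$$\|Z_f-Z_g\|\le2\pi\Lambda^{2\ell}/q\le2\pi\cdot2^{-(\log n)^2}.$$
It therefore suffices to show that $g$ is indistinguishable from a random function.

In hybrid $i$, let $g_i$ be uniformly random and define the later functions by the recurrence. Hybrid 0 gives $g$, and hybrid $\ell$ gives a random function. Hybrids $i-1$ and $i$ can be simulated with an oracle for
$$y\mapsto(g_i(y,0),g_i(y,1)),\qquad y\in\{0,1\}^{i-1}.$$
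In hybrid $i$, the values of this oracle are independent and uniform. In hybrid $i-1$, for fixed $S_{i,0}$ and $S_{i,1}$, they are independent samples $(vS_{i,0}+e_0,\,vS_{i,1}+e_1)$ with uniform $v$.

Suppose that some such pair of oracles can be distinguished with inverse-polynomial advantage. Apply Zhandry's second result for each fixed secret, with a sufficiently large polynomial $\sigma$. We can then distinguish $\sigma$ samples of the two kinds with inverse-polynomial advantage. Replacing the $2\Lambda$ coordinates, or the two ring elements, by uniform ones one at a time gives a polynomial-size attack on LWE or ring-LWE. This contradicts the assumption, since $\Lambda^\delta\ge(\log n)^2$.

It remains to evaluate $f$. Every bit of $S_{i,y_i}$ is a constant, $y_i$ or its negation. Iterated sums and products of integers, and iterated products of integer polynomials, have uniform threshold circuits of constant depth and polynomial size [13]. This settles the ring setting.

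In the plain setting, multiply the factors in a tree of arity $\rho=\lceil(\log n)^{\eta/2}\rceil$. The tree has constant depth. An entry of a product of $\rho$ matrices is a sum of at most $\Lambda^{\rho}$ products of $\rho$ integers of $b$ bits, and reduction modulo $q$ is truncation. Thus $S=2^{O(\rho\log\log n)}=\xi^{o(1)}$. $\square$

### 4.3 Combining the Parts

*Proof of Theorem 9.* Take $h$ from Lemma 10, with its output written as a bit string of length $\ell=(\log n)^{O(1)}$. Take $f$ from Lemma 11, and let $\Phi=f\circ h$. A reduction can simulate $Z_\Phi^{\pm1}$ with one query to $Z_f^{\pm1}$. By Lemma 11 we may replace $f$ by a random function $\phi$, and by Lemma 10(b) we may then replace $\phi\circ h$ by a random function. So $Z_\Phi$ is a pseudorandom diagonal.

Lemma 3(b), applied to the identity function and the circuit of Lemma 10, gives a dirty circuit for $h$. It has depth $O((\log m)^{c_0+c_2})$ and width $O(m(\log m)^{c_2+1})$. Corollary 4 extends it to a dirty circuit for $\Phi$, and Lemma 5 turns that into a circuit for $Z_\Phi$. These two steps multiply the depth by a constant and add $O((\log S)^5+\log b)$ to it. They add $O(S^2+b^2)$ to the width.

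In the plain setting, $S^2+b^2\le\xi$. In the ring setting, $w=O(\log n)$, so $\ell$, $b$ and $S$ are bounded by powers of $\log n$ that do not depend on $C$. The same inequality therefore holds once $C$ is large enough. The bounds follow with $c=\max\{5,c_0+c_2+1\}$. $\square$

## 5 Pseudorandom Unitaries

### 5.1 A Small Strong Random Unitary

Let $m$ be even, and split $m$ qubits into a left and a right half. The following lemma is a form of the LRFC theorem with weakened constants.

**Lemma 12** ([24, Section 4.1]). *There is an absolute constant $a$ with the following property. Let $G$ and $G'$ be independent samples of a 2-design on $m$ qubits. Let $F$ be diagonal with independent uniform cube roots of unity, and let*
$$S_L|x,y\rangle=|x\oplus h_1(y),y\rangle,\qquad S_R|x,y\rangle=|x,y\oplus h_2(x)\rangle$$
*for independent uniformly random functions $h_1,h_2$ on $m/2$ bits. Then every $t$-query experiment has advantage at most $at^a2^{-m/a}$ against $G'S_RFS_LG$.*

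The position of $F$ among the three middle factors is immaterial, since conjugation by a permutation preserves its distribution. The permutations $S_L$ and $S_R$ would require pseudorandom functions with long outputs. We show that they need not be implemented at all.

Let $H_L$ and $H_R$ be the Hadamard transforms on the two halves, and put
$$G=Z\cdot(H_LZH_L)\cdot(HZHZ)^{18}\cdot(H_RZH_R),$$
where all 39 occurrences of $Z$ are independent. An *ideal brick* is a product $G'G$ of two independent copies of $G$.

**Lemma 13.** *Every $t$-query experiment has advantage at most $at^a2^{-m/a}+2^{1-m}$ against an ideal brick.*

*Proof.* By Lemmas 7 and 8, the factor $(HZHZ)^{18}$ is within distance $2^{-m}$ of a 2-design. Replace it by that design in both $G$ and $G'$. This costs at most $2^{1-m}$ and makes $G$ and $G'$ independent samples of one 2-design.

Now fix $F$, $h_1$ and $h_2$. The matrices $H_LS_LH_L$ and $H_RS_RH_R$ are diagonal, with entries $(-1)^{x\cdot h_1(y)}$ and $(-1)^{y\cdot h_2(x)}$. The distribution of $Z$ is invariant under multiplication by a diagonal unitary and under conjugation by a permutation.

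Thus the last factor of $G'$ absorbs $S_R$, and $G'S_R$ is distributed as $G'$. In $S_LG$, we can move $S_L$ past the first factor $Z$ and absorb it in $H_LZH_L$. The first factor then absorbs $F$, so $FS_LG$ is distributed as $G$. It follows that $G'G$ and $G'S_RFS_LG$ have the same distribution, and Lemma 12 applies. $\square$

### 5.2 Unitaries on All Qubits

Partition the $n$ qubits into *patches* $P_1,\dots,P_M$. A *brickwork* applies independent unitaries to the sets $P_i\cup P_{i+1}$, first for all odd $i$ and then for all even $i$. We use the following two gluing theorems, again with weakened constants.

**Lemma 14.** *There is an absolute constant $a'$ with the following property. Let $B$ be a brickwork of Haar-random unitaries in which every patch has at least $a'\log(nt/\epsilon)$ qubits, where $0<\epsilon<1$.*

*(a) ([24, Section 4.2]) If $G$ and $G'$ are independent samples of a 2-design on $n$ qubits, every $t$-query experiment has advantage at most $\epsilon$ against $G'BG$.*

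*(b) ([23, Theorem 1]) Every $t$-query experiment that makes only forward queries has advantage at most $\epsilon$ against $B$.*

The cited papers describe patches of equal size. Their proofs attach one brick at a time and use only a lower bound on the sizes.

**Theorem 15.** *Under the LWE assumption, there are ancilla-free strong PRUs on $n$ qubits of depth $O(\log n)$.*

*Proof.* Work in the plain setting with $\eta=1/(2c)$, where $c$ is the constant of Theorem 9.

*The circuit.* Let $M$ be the largest odd integer not exceeding $n/(\xi+1)$. Give each of $M$ patches $\xi$ or $\xi+1$ qubits, whichever has the parity of $n$. The number of remaining qubits is even. Distribute them in pairs as evenly as possible. Every patch now has between $\xi$ and $2\xi$ qubits, and every union of two patches has even size.

A *real brick* is obtained from an ideal brick by replacing its 78 occurrences of $Z$ by independent pseudorandom diagonals from Theorem 9. Let $B$ be a brickwork of real bricks, let $W$ and $W'$ be independent circuits from Theorem 6, and put
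$$U=W'BW.$$
All parts of $U$ can be sampled in polynomial time.

*The depth.* A real brick has depth $O((\log\xi)^c)$. Together with the qubits that it borrows, it occupies at most $K\xi$ qubits for some $K=O((\log\xi)^c)$, and $K\xi=o(n)$. We can therefore execute $\lfloor n/(K\xi)\rfloor$ bricks of one layer at a time, letting them borrow disjoint sets of qubits outside the active bricks. The borrowed qubits undergo exactly the identity. There are at most $n/\xi$ bricks, so $O(K)$ rounds suffice. Hence $B$ has an ancilla-free circuit of depth
$$O((\log\xi)^{2c}).\tag{1}$$
This is $O(\log n)$ by the choice of $\eta$. The circuits $W$ and $W'$ are also ancilla-free and have depth $O(\log n)$.

*The security.* Fix an experiment of polynomial size with $t$ queries. We modify $U$ in four steps.

1. Replace the $O(n)$ pseudorandom diagonals, one at a time, by diagonals of uniformly random $q$th roots of unity. A diagonal unitary $D$ satisfies $D^T=D$ and $D^*=D^\dagger=D^{-1}$. All four kinds of queries to $U$ can therefore be simulated efficiently with access to $D^{\pm1}$ for the diagonal being replaced. By Theorem 9, the acceptance probability changes negligibly.
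2. Replace the random roots of unity by uniform phases. The two kinds of diagonals can be coupled within operator norm $2\pi/q$, so the change is $O(nt\,2^{-(\log n)^2})$. All bricks are now ideal.
3. Replace the bricks, one at a time, by Haar-random unitaries. The rest of $U$ is independent of a given brick and can be viewed as part of a $t$-query experiment on that brick. By Lemma 13, the total change is at most $n(at^a2^{-\xi/a}+2^{1-\xi})$.
4. Replace $W$ and $W'$ by 2-designs. By Theorem 6, the change is at most $2^{1-n}$.

By Lemma 14(a), the advantage against the resulting unitary is at most $nt\,2^{-\xi/a'}$. Since $\xi\ge(\log n)^2$, all these quantities are negligible. $\square$

For forward queries, the two outer circuits can be dropped, and a much smaller depth suffices.

**Theorem 16.** *Under the LWE assumption, there are ancilla-free PRUs on $n$ qubits of depth $O((\log n)^\epsilon)$ for every fixed $\epsilon>0$. Under the ring-LWE assumption, there are ancilla-free PRUs of depth $(\log\log n)^{O(1)}$.*

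*Proof.* Take $U=B$. Security follows from steps 1–3 of the previous proof and Lemma 14(b). These steps and the bound (1) are valid in both settings of Section 4. In the plain setting with $\eta=\min\{\epsilon,1\}/(2c)$, the bound is $O((\log n)^\epsilon)$. In the ring setting, it is $O((\log\log n)^{2c})$. $\square$

## References

1. N. Alon and S. Lovett. Almost $k$-wise vs. $k$-wise independent permutations, and uniformity for general group actions. *Theory Comput.* 9, 2013.
2. B. Applebaum, D. Cash, C. Peikert and A. Sahai. Fast cryptographic primitives and circular-secure encryption based on hard learning problems. *CRYPTO*, 2009.
3. A. Banerjee, C. Peikert and A. Rosen. Pseudorandom functions and lattices. *EUROCRYPT*, 2012.
4. A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52, 1995.
5. M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21, 1992.
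6. H. Buhrman, R. Cleve, M. Koucký, B. Loff and F. Speelman. Computing with a full memory: Catalytic space. *STOC*, 2014.
7. D. G. Cantor and E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. *Acta Inform.* 28, 1991.
8. D. Coppersmith. Rapid multiplication of rectangular matrices. *SIAM J. Comput.* 11, 1982.
9. Z. Du, S. Cheng and X. Ma. Low-depth random unitaries without ancillae. arXiv:2609.06528, 2026.
10. M. Fang, S. Fenner, F. Green, S. Homer and Y. Zhang. Quantum lower bounds for fanout. *Quantum Inf. Comput.* 6, 2006.
11. M. Folkertsma, L. Grevink, J. Helsen and A. Dutkiewicz. Arts & crafts: Strong random unitaries and geometric locality. arXiv:2605.03023, 2026.
12. T. Häner, M. Roetteler and K. M. Svore. Factoring using $2n+2$ qubits with Toffoli based modular multiplication. *Quantum Inf. Comput.* 17, 2017.
13. W. Hesse, E. Allender and D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. Syst. Sci.* 65, 2002.
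14. H. J. Hoover, M. M. Klawe and N. J. Pippenger. Bounding fan-out in logical networks. *J. ACM* 31, 1984.
15. P. Hubáček and D. Wichs. On the communication complexity of secure function evaluation with long output. *ITCS*, 2015.
16. Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai. Cryptography with constant computational overhead. *STOC*, 2008.
17. Z. Ji, Y.-K. Liu and F. Song. Pseudorandom quantum states. *CRYPTO*, 2018.
18. V. Lyubashevsky, C. Peikert and O. Regev. On ideal lattices and learning with errors over rings. *J. ACM* 60, 2013.
19. F. Ma and H.-Y. Huang. How to construct random unitaries. *STOC*, 2025.
20. Y. Nakata, C. Hirche, C. Morgan and A. Winter. Unitary 2-designs from random $X$- and $Z$-diagonal unitaries. *J. Math. Phys.* 58, 2017.
21. T. Parella-Dilmé, J. Barberà-Rodríguez, S. F. E. Oliviero and A. A. Mele. Strong unitary designs in optimal depth and space. arXiv:2608.13491, 2026.
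22. O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* 56, 2009.
23. T. Schuster, J. Haferkamp and H.-Y. Huang. Random unitaries in extremely low depth. *Science* 389, 2025. arXiv:2407.07754.
24. T. Schuster, F. Ma, A. Lombardi, F. Brandão and H.-Y. Huang. Strong random unitaries and fast scrambling. arXiv:2509.26310, 2025.
25. Y. Sekino and L. Susskind. Fast scramblers. *J. High Energy Phys.* 2008(10):065, 2008.
26. D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inf. Theory* 42, 1996.
27. V. Vandaele. Asymptotically optimal quantum circuits for comparators and incrementers. arXiv:2603.12917, 2026.
28. M. Zhandry. How to construct quantum random functions. *FOCS*, 2012.
29. M. Zhandry. Secure identity-based encryption in the quantum random oracle model. *CRYPTO*, 2012.
30. M. Zhandry. New constructions of collapsing hashes. *CRYPTO*, 2022.
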